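\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\Op}{O_{\mathrm p}}

\begin{document}

\title[The critical window for majority bootstrap percolation]{The Critical Window for Majority Bootstrap Percolation on $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In majority bootstrap percolation some vertices of a graph are infected at the outset, and any other vertex becomes infected as soon as at least half of its neighbours are. The process percolates if it reaches every vertex.

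We find the limiting probability of percolation on $G(n,p)$ for every $p=p(n)$ and every size of the initial set. Away from the two ends of the range of $p$, the transition is Gaussian about an explicit centre, with variance $n/(2\sqrt{d\log d})$, where $d=np/(1-p)$. In particular we close the gap in the third-order term of the threshold of Holmgren, Ju\v{s}kevi\v{c}ius and Kettle.
\end{abstract}

\maketitle

\section{Introduction}

In $r$-neighbour bootstrap percolation an infection spreads through a graph by taking over each vertex that has $r$ infected neighbours. The model goes back to Chalupa, Leath and Reich \cite{CLR}. Balogh and Pittel \cite{BP} found its threshold on random regular graphs of fixed degree, and Janson \cite{J} obtained a Gaussian critical window there from work with Luczak on the $k$-core \cite{JL}. Janson, {\L}uczak, Turova and Vallier \cite{JLTV} found a Gaussian window on $G(n,p)$ for fixed $r$. Rodionov \cite{R} has recently done so for certain random thresholds that are independent of the graph, when the average degree is $o(n^{1/7})$.

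Under the majority rule the threshold of a vertex is half of its degree. Balogh, Bollob\'as and Morris \cite{BBM} determined two terms of the critical probability on the hypercube. Other high-dimensional graphs are treated by Collares, Erde, Geisler and Kang \cite{CEGK} and by Koval and Peres \cite{KP}.

On $G(n,p)$ with $np\to\infty$, Stef\'ansson and Vallier \cite{SV} showed that the critical number of initially infected vertices is $(\frac12+o(1))n$, and suggested looking for Gaussian limits. The most precise earlier result that we know of is due to Holmgren, Ju\v{s}kevi\v{c}ius and Kettle \cite{HJK}. It concerns $p$ above the connectivity threshold and an initial set of size
\begin{equation}\label{eq:HJK}
\frac n2-\frac n2\sqrt{\frac{\log d}{d}}+\lambda n\frac{\log\log\log d}{\sqrt{d\log d}},\qquad d=\frac{np}{1-p},
\end{equation}
and states that the probability of percolation tends to $1$ for $\lambda>\frac12$ and to $0$ for $\lambda<0$.

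In this paper we determine the probability of percolation up to $o(1)$, for all $p$. For $p$ not too close to $0$ or $1$, the third term of the threshold turns out to be $(\frac14\log(2\pi)-\frac12)n/\sqrt{d\log d}$, and the width of the window is of the order of the square root of that term.

\section{Main Results}

Let $\Gamma(v)$ be the neighbourhood of $v$ in $G=G(n,p)$. Starting from $I_0=[m]$, put
$$I_{t+1}=I_t\cup\{v:|\Gamma(v)\cap I_t|\ge|\Gamma(v)|/2\},\qquad I=\bigcup_tI_t .$$
As in \cite{HJK}, we write $\cP_m(G(n,p))=\PP(I=[n])$.

Limits are taken as $n\to\infty$, and \emph{whp} means with probability tending to $1$. The symbols $\op$ and $\Op$ denote bounds in probability, and $c,C$ are positive constants that may change from line to line. We write $B(s,p)$ for a binomial variable, different ones in the same formula being independent, and $\Phi$ for the standard normal distribution function. Set
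$$\bar p=1-p,\qquad d=\frac{np}{\bar p},\qquad \tau=\frac{n}{2\sqrt{d\log d}} .$$
The centre $m_c$ of the window is defined by
$$\beta(s)=\PP\big(B(s,p)>B(n-2-s,p)\big),$$
$$\mu(s)=s-\frac{(n-s)\beta(s)}{1-\beta(s)},\qquad m_c=\max_{0\le s<n/2}\mu(s),$$
where $s$ is an integer. Finally, let
$$\nu=\binom{n-m}{2}p\,\bar p^{\,2n-4}$$
be the expected number of isolated edges that avoid $I_0$. The principal range of $p$ is
\begin{equation}\label{eq:A}
np\to\infty\quad\text{and}\quad n\bar p/\log n\to\infty .
\end{equation}

\begin{thm}\label{thm:main}
If \eqref{eq:A} holds then, uniformly in $m$,
$$\cP_m(G(n,p))=e^{-\nu}\,\Phi\left(\frac{m-m_c}{\sqrt\tau}\right)+o(1),$$
and
\begin{equation}\label{eq:mc}
m_c=\frac n2-\frac n2\sqrt{\frac{\log d}{d}}+\tau\left(\frac{\log(2\pi)}2-1+o(1)-(1+o(1))\frac{(\log d)^2}{24np\bar p}\right).
\end{equation}
If $np=O(1)$ then $\cP_m(G(n,p))=e^{-\nu}+o(1)$, uniformly in $m$.
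\end{thm}

For example, if $2np=\log n+\log\log n+y$ and $m=m_c+(z+o(1))\sqrt\tau$, the limit is $\exp(-e^{-y}/16)\Phi(z)$. The factor $\Phi(z)$ comes from the following dichotomy.

\begin{thm}\label{thm:window}
Assume \eqref{eq:A}, fix $z\in\mathbb R$ and $0<\eta<\frac14$, and let $m=m_c+(z+o(1))\sqrt\tau$. Then
$$\PP\big(|I|\ge(1-\eta)n\big)\to\Phi(z),\qquad \PP\big(\big||I|-m-\tau\big|\le\eta\tau\big)\to1-\Phi(z).$$
\end{thm}

Let $\cP'_q(G(n,p))$ be the probability of percolation when the vertices are initially infected independently with probability $q$.

\begin{cor}\label{cor:main}
Suppose that $2np-\log n-\log\log n\to\infty$ and $n\bar p\gg\log n$.

\textup{(i)} If $n\bar p\gg(\log n)^2$ and
$$m=\frac n2-\frac n2\sqrt{\frac{\log d}{d}}+(\lambda+o(1))\frac{n}{\sqrt{d\log d}},$$
then
$$\cP_m(G(n,p))\to\begin{cases}1&\text{if }\lambda>\frac14\log(2\pi)-\frac12,\\ 0&\text{if }\lambda<\frac14\log(2\pi)-\frac12.\end{cases}$$

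\textup{(ii)} If $q=m_c/n+z/\sqrt n$, then $\cP'_q(G(n,p))\to\Phi(2z)$.
\end{cor}

\begin{proof}
Here $\nu\le n^2pe^{4-2np}\to0$ for every $m$, and $\tau\to\infty$. So (i) follows from Theorem~\ref{thm:main}. In (ii), $(|I_0|-m_c)/\sqrt n$ is asymptotically normal with mean $z$ and variance $\frac14$, while $\sqrt\tau=o(\sqrt n)$.
\end{proof}

When $n\bar p=O(\log n)$ the outcome is decided by the first few infections, and the limit law is different.

\begin{thm}\label{thm:dense}
Suppose that $\bar p\ge n^{-7/4}$, $n\bar p/\log n\to b\in[0,\infty)$, $m\le n/2$ and
$$(n-m)\,\PP\big(B(m,p)\ge B(n-m-1,p)\big)\to\eta\in[0,\infty].$$
If $b=0$ or $\eta=\infty$, then $\cP_m(G(n,p))\to1-e^{-\eta}$. Otherwise
$$\cP_m(G(n,p))\to\PP\big(\Pi(\eta e^{2\theta t})>t\text{ for all }t=0,1,2,\dots\big),$$
where $\Pi$ is a Poisson process of rate one and $\theta>0$ is the solution of $b(\theta\sinh\theta-\cosh\theta+1)=1$.
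\end{thm}

The degenerate case $\bar p<n^{-7/4}$ is settled in Remark~\ref{rem:last}. Thus, up to passing to subsequences, every $p$ is covered.

\begin{rem}
The arXiv version of \cite{HJK} states its theorem for all $p$ with $np\bar p\ge(1+\epsilon)\log n$. By \eqref{eq:mc}, its assertion for $\lambda<0$ needs a restriction when $p$ is very close to $1$. For instance, if $n\bar p=(\log n)^{3/2}$, then a set of size \eqref{eq:HJK} percolates whp for every fixed $\lambda$.
\end{rem}

Section~\ref{sec:expl} contains the main estimate. Theorem~\ref{thm:window} is deduced in Sections~\ref{sec:upper} and~\ref{sec:lower}, and the other two theorems in Section~\ref{sec:complete}. Auxiliary inequalities, together with the proof of \eqref{eq:mc}, are collected in Section~\ref{sec:ineq}.

\section{The Exploration Process}\label{sec:expl}

We process the infected vertices one at a time, as in \cite{JLTV,SV}. We also condition on degrees and count half-edges, as in \cite{JL}. The numbers of neighbours in $I_0$ are kept hidden. This makes the functions that we follow smooth enough for one argument to work at all densities.

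In this section the hypotheses of Theorem~\ref{thm:window} are in force. Put
$$L=\log d,\qquad V=np\bar p,\qquad w=p\tau,\qquad \ell=n/\tau=np/w .$$
Then $V=4w^2L$ and $\sqrt{VL}=np\sqrt{L/d}$. Condition \eqref{eq:A} gives $\tau\ge w\to\infty$, $\tau L=o(n)$ and $L^2=o(np)$. Passing to a subsequence, we may assume that we are in the \emph{sparse case} $np\le(\log n)^2$ or in the \emph{dense case} $V\gg\log n$.

Let $U=[n]\setminus[m]$ and $N=|U|$. By Proposition~\ref{prop:beta}, $m<N\sim n/2$. For $v\in U$, let $X_v$ and $D_v$ be its numbers of neighbours in $[m]$ and in $U$. The $X_v$ are independent copies of $X=B(m,p)$ and are independent of $G[U]$. Write $F(k)=\PP(X<k)$ and $\bar F=1-F$.

Start with $U_0=U$. For $v\in U_t$ put
$$r_v(t)=|\Gamma(v)\cap U_t|,\qquad Y_v(t)=D_v-r_v(t),\qquad k_v(t)=D_v-2Y_v(t).$$
Call $v$ \emph{active} at time $t$ if $X_v\ge k_v(t)$, and \emph{healthy} otherwise. If there is an active vertex, we \emph{use} the least one, $u_t$, by setting $U_{t+1}=U_t\setminus\{u_t\}$. If there is none, we stop and put $T=t$. Clearly $|I|=m+T$. Define
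$$R_t=\sum_{v\in U_t}r_v(t),\qquad A_t=\sum_{v\in U_t\text{ active}}r_v(t),\qquad \epsilon_t=\frac{r_{u_t}(t)}{R_t},$$
$$\Lambda_t=\sum_{i<t}\epsilon_i,\qquad x_t=N(1-e^{-\Lambda_t}),$$
with $0/0=0$. Note that $A_t\ge0$ and $A_T=0$. Let $T_0$ be the first time at which $t=T$ or $x_t\ge21\tau$.

Let $\cF_t$ record the degrees $D_v$, the edges of $G[U]$ at $u_0,\dots,u_{t-1}$, and which vertices are active at times $0,\dots,t$. An atom of $\cF_t$ prescribes these degrees and edges, and confines each $X_v$ to an interval. Hence, given $\cF_t$:
\begin{itemize}
\item $G[U_t]$ is uniform among the graphs with degrees $r_v(t)$;
\item the $X_v$ of the healthy vertices are independent of each other and of $G[U_t]$, and $X_v$ has the law of $X$ given $X<k_v(t)$.
\end{itemize}
It is convenient to add a time $-1$ at which only the $D_v$ are known. At that time all vertices are healthy, $U_{-1}=U$, $r_v=D_v$, $k_v=\infty$ and $\Lambda_{-1}=0$.

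Let $\chi_v(t)$ indicate that $v$ becomes active at time $t$. Put
$$h_v(t)=1-F(k_v(t))/F(k_v(t-1))$$
if $v$ is healthy at time $t-1$, and $h_v(t)=0$ otherwise. Given $\cF_{t-1}$ and the edges at $u_{t-1}$, the $\chi_v(t)$ are independent with means $h_v(t)$. Put
$$J_t=\sum_{i=0}^t\sum_v\chi_v(i),\qquad M_t=\sum_{i=0}^t\sum_v\big(\chi_v(i)-h_v(i)\big).$$
Thus $J_t$ counts the used and the active vertices, and $M_t$ is a martingale.

\begin{prop}\label{prop:key}
Uniformly for $0\le t\le T_0$,
$$\frac{A_t}{Np}=(1+o(1))\big(m-\mu(m+\lfloor x_t\rfloor)\big)+M_t+\op(\sqrt\tau).$$
\end{prop}

To prove this we compare the degrees $r_v(t)$ with a pure death process. For a function $f$ on the non-negative integers let
$$P_sf(r)=\EE f(B(r,e^{-s})),\qquad \cL f(r)=r\big(f(r-1)-f(r)\big).$$
Then $(P_s)$ is a semigroup, $\partial_sP_s=\cL P_s=P_s\cL$, and $P_sf(r)$ depends only on $f(0),\dots,f(r)$. The function $\iota(r)=r$ satisfies $\cL\iota=-\iota$.

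Let $W_v(t)=1/F(k_v(t))$ if $v$ is healthy at time $t$, and $W_v(t)=0$ otherwise. Put
$$\phi_v(r)=r\bar F(2r-D_v),\qquad \psi_{v,t}=(1-W_v(t))\,\iota+W_v(t)\,\phi_v .$$
For $0\le r\le r_v(t)$ we then have
\begin{equation}\label{eq:psi}
\psi_{v,t}(r)=r\,\PP(X_v\ge2r-D_v\mid\cF_t).
\end{equation}

Errors will be measured by the following weights. Let $\theta\sim1/(2w)$ minimise $\EE e^{\theta(X_v-D_v)}$, as in Lemma~\ref{lem:tilt}, and put
$$\omega_v=L^{-1/2}\,\EE[e^{\theta X}]\,e^{-\theta D_v},\qquad \delta_v=\min(1,\omega_v)+\sqrt{L/d},$$
$$\Theta_v(t)=\exp\left(C_1\frac{|D_v-Np|}{\sqrt{VL}}+C_1\frac{Y_v(t)}w\right),\qquad a^*=\frac{22\tau}N,$$
where $C_1$ is a sufficiently large absolute constant. When $t$ is understood, $\xi_v$ denotes the indicator that $u_tv$ is an edge.

\begin{lem}\label{lem:point}
Let $v$ be healthy at time $t\ge-1$, let $0\le s\le a^*$, and let $r\ge0$ be $r_v(t)$ or $r_v(t)-1$. With $W_v$, $\Theta_v$ and $r_v$ evaluated at time $t$,
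\begin{align}
|P_s\cL^j\psi_{v,t}(r)|&\le Cnp\,\ell^j\,W_v\omega_v\Theta_v&&(j=0,1,2),\label{eq:B1}\\
|P_s\cL^j\psi_{v,t}(r)|&\le Cnp\,\ell^j\,\delta_v\Theta_v&&(j=0,1).\label{eq:B2}
\end{align}
Moreover $h_v(t+1)\le C\delta_v\Theta_v$, $h_v(0)\le C\omega_v$, and for $t\ge0$,
$$r_vh_v(t+1)\le C\xi_v\ell\,W_v\omega_v\Theta_v .$$
\end{lem}

\begin{proof}
Drop the index $v$, and write $\nabla f(r)=f(r)-f(r-1)$. Since $D/(np)\le1+|D-Np|/\sqrt{VL}$, fixed powers of $e^{D/(np)}$ and $e^{\theta Y}$ can be absorbed into $C\Theta$.

We have $\cL=-r\nabla$ and $\cL^2=r(r-1)\nabla^2+r\nabla$. So Lemma~\ref{lem:X}(i) gives
$$|\cL^j\phi(r')|\le CD(1+\theta D)^j\,\omega\, e^{2\theta(D-r')}\qquad(0\le r'\le D).$$
Also $\EE e^{2\theta(r-B(r,e^{-s}))}\le e^{3\theta sD}\le e^{CD/(np)}$, and $\theta np\le\ell$. This bounds the contribution of $W\phi$ to \eqref{eq:B1}. For that of $(1-W)\iota$, use $|1-W|=W\bar F(k)\le CW\omega e^{2\theta Y}$.

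By \eqref{eq:psi}, on $[0,r_v(t)]$ we have $0\le\psi\le D$ and
$$|\cL\psi|\le D\Big(1+2D\max_i\PP(X=i\mid X<k)\Big).$$
As $(mp-k)_+\le|D-Np|+2Y$, Lemma~\ref{lem:X}(ii) bounds the maximum by
$$\frac Cw\left(1+\frac{|D-Np|}{\sqrt{VL}}+\frac Yw\right).$$
This proves \eqref{eq:B2} without the factor $\delta$. If $\bar F(k)\le\frac12$, then $W\le2$, and we take the better of this bound and \eqref{eq:B1}. If $\bar F(k)>\frac12$, then $\delta e^{2\theta Y}\ge c$, so the factor $\delta$ can be inserted after increasing $C_1$.

The last three claims follow from Lemma~\ref{lem:X}(i), because $h(t+1)\le\bar F(k(t+1))$, and $h(t+1)=\xi W(\bar F(k-2)-\bar F(k))$ for $t\ge0$.
\end{proof}

For distinct $v,v'\in U_t$, let $\alpha_{vv'}$ be the number of vertices of $U_t\setminus\{v,v'\}$ that are adjacent to $v$ and not to $v'$. Fix a large constant $K$ and a sequence $\eta_n$ tending to zero sufficiently slowly. Call a time $t\ge0$ \emph{good} if
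\begin{equation}\label{eq:good}
\sum_vW_v\omega_v\Theta_v^3\le K\tau,\quad \sum_vW_v\omega_v\delta_v\Theta_v^3\le\eta_n\tau,\quad |R_t-N^2p|\le\eta_nN^2p,
\end{equation}
and, in addition,
\begin{itemize}
\item in the sparse case, $\max_vD_v\le(\log n)^3$;
\item in the dense case, $|r_v(t)-Np|\le10\sqrt{V\log n}$ for all $v\in U_t$, and $\PP(\min\alpha_{vv'}<V/4\mid\cF_t)\le n^{-10}$.
\end{itemize}
Let $T_1$ be the minimum of $T_0$ and the first time that is not good. For $t<T_1$ we have $n\epsilon_t=O(1)$ in the dense case and $n\epsilon_t=O((\log n)^3)$ in the sparse case. In both cases,
\begin{equation}\label{eq:eps}
\max_{t<T_1}n\epsilon_t=o(\sqrt\tau),\qquad \Lambda_{T_1}\le a^*,\qquad \sum_{t<T_1}n\epsilon_t=O(\tau).
\end{equation}

\begin{lem}\label{lem:good}
$\PP(T_1<T_0)\le C/K+o(1)$, where $C$ does not depend on $K$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:switch}, $\EE[\xi_v\mid\cF_t]\le2\epsilon_tD_v$ for $t<T_1$. Given $\cF_t$ and the edges at $u_t$, the mean of $W_v(t+1)$ is at most $W_v(t)$. Hence
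$$Z_v(t)=W_v(t)\exp\big(3C_1Y_v(t)/w-7C_1\Lambda_tD_v/w\big),$$
stopped at $T_1$, is a non-negative supermartingale with $Z_v(-1)=1$. Since $\Lambda_t/w\le C/(np)$, the first sum in \eqref{eq:good} is at most
$$C\sum_v\omega_v\,e^{C|D_v-Np|/\sqrt{VL}}Z_v(t).$$
By Lemma~\ref{lem:X}(iii), this supermartingale has initial mean $O(\tau)$, and the mean is $o(\tau)$ if the factors $\delta_v$ are inserted. The maximal inequality now deals with the first two conditions in \eqref{eq:good}. The third holds whp because $R_0=N(N-1)p+\Op(n\sqrt p)$ and $R_t=R_0\prod_{i<t}(1-2\epsilon_i)$.

In the sparse case the remaining condition follows from Chernoff's inequality. In the dense case, with probability at least $1-n^{-18}$, all $D_v$ are within $9\sqrt{V\log n}$ of $Np$ and all $\alpha_{vv'}$ are at least $V/3$ at time $0$. By the maximal inequality, whp the conditional probability given $\cF_t$ that this fails never exceeds $n^{-10}$.

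Finally, $\exp(Y_v(t)-4\Lambda_tD_v)$ is a supermartingale up to $T_1$, if $Y_v$ is frozen when $v$ is used. For degrees as above, $\Lambda_tD_v=O(w)$, and $\sqrt{V\log n}\gg w+\log n$. So whp $Y_v(t)\le\sqrt{V\log n}$ for all $v$ and all $t\le T_1$. Neither $r_v$ nor $\alpha_{vv'}$ has decreased by more than $Y_v(t)$, and the lemma follows.
\end{proof}

Consequently, an $\op$ or $\Op$ estimate that holds up to time $T_1$ for each fixed $K$ also holds up to time $T_0$. From now on constants may depend on $K$. Lemmas~\ref{lem:point} and~\ref{lem:switch} give, for $0\le t<T_1$,
\begin{equation}\label{eq:haz}
\sum_v\EE[h_v(t+1)\mid\cF_t]\le Cn\epsilon_t,\qquad \sum_v\delta_v\Theta_v^2\,\EE[h_v(t+1)\mid\cF_t]=o(n\epsilon_t).
\end{equation}
For $t=-1$ these sums have expectations $O(\tau)$ and $o(\tau)$, by Lemma~\ref{lem:X}(iii).

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $-1\le t\le T_1$ and $\Lambda_t\le a\le a^*$ define
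$$\Psi_t(a)=\sum_{v\in U_t}P_{a-\Lambda_t}\psi_{v,t}(r_v(t)).$$
By \eqref{eq:psi}, $\Psi_t(\Lambda_t)=A_t$ for $t\ge0$. We split $\Psi_{t+1}(a)-\Psi_t(a)$ into three parts. Write $s=a-\Lambda_{t+1}$ and $r_v=r_v(t)$.

\emph{Removing $u_t$.} This contributes $-r_{u_t}e^{\Lambda_t-a}$.

\emph{Updating $\Lambda$ and the degrees.} For $v\in U_{t+1}$ and $j=0,1$ put
$$c_v^{(j)}=\ell^{-j}\big(P_s\cL^j\psi_{v,t}(r_v-1)-P_s\cL^j\psi_{v,t}(r_v)\big),$$
with $c_v^{(j)}=0$ if $r_v=0$. Then $c_v^{(1)}=\ell^{-1}\partial_ac_v^{(0)}$ and $r_vc_v^{(j)}=\ell^{-j}P_s\cL^{j+1}\psi_{v,t}(r_v)$. Expand $P_{s+\epsilon_t}$ about $s$, and bound the remainder by \eqref{eq:B1} and \eqref{eq:good}. This shows that the contribution is
\begin{equation}\label{eq:edge}
\sum_vc_v^{(0)}(\xi_v-\epsilon_tr_v)+O(\epsilon_t^2\ell^2np\,\tau).
\end{equation}
By \eqref{eq:eps}, the remainders sum to $o(np\sqrt\tau)$. For active $v$ we have $|c_v^{(j)}|\le1$. So Lemma~\ref{lem:point} and \eqref{eq:good} show that, for $j=0,1$, the coefficients $c_v=c_v^{(j)}$ satisfy
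\begin{equation}\label{eq:coef}
|c_v|\le2D_v^2,\qquad \sum_vr_v|c_v|=O(n^2p),\qquad \sum_vr_vc_v^2=o(n^3p^2).
\end{equation}

\emph{Revealing the new active vertices.} Let $v$ be healthy at time $t$, and abbreviate $h_v(t+1)$ and $\chi_v(t+1)$ to $h_v$ and $\chi_v$. If $h_v=1$, then $\psi_{v,t}=\psi_{v,t+1}=\iota$ on $[0,r_v(t+1)]$, and $v$ contributes nothing. Otherwise let $\psi_v^+$ be the value of $\psi_{v,t+1}$ if $v$ stays healthy. Then
$$\psi_{v,t}=h_v\iota+(1-h_v)\psi_v^+,\qquad \psi_{v,t+1}=\chi_v\iota+(1-\chi_v)\psi_v^+ .$$
With $b_v=P_s(\iota-\psi_v^+)(r_v(t+1))$, the contribution is therefore
\begin{equation}\label{eq:status}
Np(M_{t+1}-M_t)+\sum_v(\chi_v-h_v)(b_v-Np).
\end{equation}
We have $|e^{-s}r_v(t+1)-Np|\le sD_v+Y_v(t)+1+|D_v-Np|$, and each of $a^*$, $\ell^{-1}$ and $\sqrt{VL}/(np)$ is $O(\sqrt{L/d})$. Applying \eqref{eq:B2} to $\psi_v^+$, we obtain
\begin{equation}\label{eq:b}
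|b_v-Np|+\ell^{-1}|\partial_ab_v|\le Cnp\,\delta_v\Theta_v(t).
\end{equation}
In the step from $-1$ to $0$ only this third part occurs, with $M_{-1}=0$.

Let $E_t(a)$ be $\Psi_{-1}(a)-\EE\Psi_{-1}(a)$ plus the sums over $v$ in \eqref{eq:edge} and \eqref{eq:status} from all steps up to time $t$. We have shown that
\begin{equation}\label{eq:decomp}
A_t=(\EE\Psi_{-1})(\Lambda_t)-e^{-\Lambda_t}\sum_{i<t}r_{u_i}(i)e^{\Lambda_i}+NpM_t+E_t(\Lambda_t)+o(np\sqrt\tau).
\end{equation}

We next bound $E_t(\Lambda_t)$. For $j=0,1$ put
$$E_j^*(a)=\max\{\ell^{-j}|\partial_a^jE_t(a)|:0\le t\le T_1,\ \Lambda_t\le a\}.$$
We claim that $\EE E_j^*(a)=o(np\sqrt\tau)$, uniformly in $a\in[0,a^*]$. The event $\{t<T_1,\ \Lambda_{t+1}\le a\}$ lies in $\cF_t$, so we may estimate the three kinds of terms as follows.
\begin{itemize}
\item By Lemmas~\ref{lem:two}, \ref{lem:point} and~\ref{lem:X}(iii), the variance of $\ell^{-j}\partial_a^j\Psi_{-1}(a)$ is at most $CN(np)^2\,\EE[\omega_v\delta_v\Theta_v(-1)^2]=o(\tau(np)^2)$.
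\item By \eqref{eq:coef}, Lemma~\ref{lem:switch} and \eqref{eq:eps}, the terms from \eqref{eq:edge} have conditional means of total absolute value $o(np\sqrt\tau)$, and total conditional variance $o(\tau(np)^2)$.
\item The terms from \eqref{eq:status} are martingale differences. By \eqref{eq:b} and \eqref{eq:haz}, their total variance is $o(\tau(np)^2)$.
\end{itemize}
Doob's inequality proves the claim. Since $\ell a^*=O(1)$, it follows that
$$\max_{t\le T_1}|E_t(\Lambda_t)|\le E_0^*(a^*)+\ell\int_0^{a^*}E_1^*(a)\,da=\op(np\sqrt\tau).$$

It remains to evaluate the first two terms of \eqref{eq:decomp}. Put $\epsilon^*=\max_{i<T_1}\epsilon_i$. Then $r_{u_i}(i)=\epsilon_iR_i=\epsilon_iR_0e^{-2\Lambda_i}(1+O(\epsilon^*))$, and so
\begin{equation}\label{eq:loss}
\sum_{i<t}r_{u_i}(i)e^{\Lambda_i}=R_0(1-e^{-\Lambda_t})(1+O(\epsilon^*))=(N-1)px_t+\op(np\sqrt\tau).
\end{equation}

To compute $\EE P_a\phi_v(D_v)$, mark each vertex of $U\setminus\{v\}$ independently with probability $1-e^{-a}$. We must count the unmarked neighbours of $v$ in $U$, on the event that they make up at most half of $\Gamma(v)$. Condition on a specified vertex being such a neighbour, and on the number $Z=B(N-2,1-e^{-a})$ of marked vertices. The event then has probability $\beta(m+Z)$. Hence
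$$\EE\Psi_{-1}(a)=N(N-1)pe^{-a}\,\EE\beta(m+Z).$$
By Lemma~\ref{lem:smooth} and \eqref{eq:loss}, the first two terms of \eqref{eq:decomp} add up to
$$(N-1)pe^{-\Lambda_t}\big(N\beta(m+\lfloor x_t\rfloor)-\lfloor x_t\rfloor\big)+\op(np\sqrt\tau).$$
The identity $N\beta(s)-(s-m)=(1-\beta(s))(m-\mu(s))$ completes the proof.
\end{proof}

We now extract the Gaussian variable that decides the outcome. By Proposition~\ref{prop:beta}(ii), we can choose $\rho=\rho_n\to0$ so slowly that $\rho\ge\tau^{-1/4}$ and
\begin{equation}\label{eq:rho}
m_c-\mu(m+\lfloor x\rfloor)\ge\tau^{3/4}\quad\text{if }0\le x\le22\tau\text{ and }|x-\tau|>\rho\tau/2 .
\end{equation}

\begin{lem}\label{lem:gauss}
There are random variables $\zeta=\zeta_n$, converging in distribution to a standard normal, such that the following hold uniformly for $t\le T_0$.

\textup{(i)} $t=x_t+\op(\tau)$.

\textup{(ii)} Whp $A_t>0$ whenever $|x_t-\tau|>\rho\tau$.

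\textup{(iii)} If $|x_t-\tau|\le\rho\tau$, then
$$\frac{A_t}{Np\sqrt\tau}=z+\zeta-(1+o(1))\frac{m_c-\mu(m+\lfloor x_t\rfloor)}{\sqrt\tau}+\op(1).$$
\end{lem}

\begin{proof}
By \eqref{eq:haz} and Doob's inequality, $J_{T_0}=\Op(\tau)$ and $\max_{t\le T_0}|M_t|=\Op(\sqrt\tau)$. So (ii) follows from Proposition~\ref{prop:key} and \eqref{eq:rho}.

If $S$ is the set of used vertices, then $\sum_{i<t}r_{u_i}(i)=e(S,U\setminus S)+e(S)$. This is $Np(t+\op(\tau))$ by Lemma~\ref{lem:edges}(i), and comparison with \eqref{eq:loss} gives (i). If $S$ also includes the active vertices, then $\sum_{i<t}r_{u_i}(i)+A_t$ lies between $e(S,U\setminus S)$ and $e(S,U\setminus S)+2e(S)$. In the same way, using Propositions~\ref{prop:key} and~\ref{prop:beta}(ii), we get
$$J_t=x_t+A_t/(Np)+\op(\tau)=\tau e^{x_t/\tau-1}+\op(\tau).$$

Let $t_1$ be the minimum of $T_0$ and the first time at which $x_t\ge(1-\rho)\tau$, and put $\zeta=M_{t_1}/\sqrt\tau$. By (ii) and \eqref{eq:eps}, $x_{t_1}/\tau\to1$ in probability. Therefore
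$$\sum_{i\le t_1}\sum_vh_v(i)=J_{t_1}-M_{t_1}=\tau+\op(\tau).$$
By Lemma~\ref{lem:point} and \eqref{eq:haz}, $\sum_{i\le t_1}\sum_vh_v(i)^2=\op(\tau)$. Now reveal the $\chi_v(i)$ one at a time. Then $M_{t_1}$ is a sum of martingale differences bounded by $1$, whose conditional variances add up to $\tau+\op(\tau)$. The martingale central limit theorem \cite[Corollary 3.1]{HH} shows that $\zeta$ is asymptotically standard normal.

By \eqref{eq:haz}, the steps with $t_1\le t<T_1$ and $x_t\le(1+\rho)\tau$ add only $O(\rho\tau)$ to the variance of $M$. Hence $M_t-M_{t_1}=\op(\sqrt\tau)$ uniformly in the range of (iii), which now follows from Proposition~\ref{prop:key}.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Following \cite{HJK}, call a set $S\ne[n]$ \emph{closed} if every vertex outside $S$ has fewer than half of its neighbours in $S$. If $I\ne[n]$, then $I$ is closed. Like \cite{HJK}, we rule out closed sets of different sizes separately. By Lemma~\ref{lem:two}, a fixed set of size $s$ is closed with probability at most
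\begin{equation}\label{eq:closed}
\PP\big(B(s,p)<B(n-1-s,p)\big)^{(n-s)/2}.
\end{equation}

\begin{lem}\label{lem:large}
Assume only that $np\to\infty$. There is an absolute constant $c_0>0$ such that whp no closed set has size between $0.51n$ and $n-ne^{-c_0np}$. If $m\sim n/2$, then whp no closed set containing $[m]$ has size between $(n-1)/2$ and $0.51n$.
\end{lem}

\begin{proof}
Let $s\ge0.51n$ and $j=n-s$. Comparing both binomials with $np/2$, we see from Chernoff's inequality that \eqref{eq:closed} is at most $e^{-2c_0npj}$. For $j\ge ne^{-c_0np}$, the expected number of closed sets of size $s$ is thus at most $(en/j)^je^{-2c_0npj}\le e^{(1-c_0np)j}$. The sum over $j\ge1$ is $o(1)$.

In the second range, \eqref{eq:closed} is at most $2^{-0.245n}$. The number of sets to consider is at most $\sum_{t\le0.011n}\binom nt\le e^{0.07n}$.
\end{proof}

\begin{lem}\label{lem:medium}
Under the hypotheses of Theorem~\ref{thm:window}, whp either $T<20\tau$ or $|I|\ge(n-1)/2$.
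\end{lem}

\begin{proof}
For integers $20\le i\le4\log L$, let $Q_i=\{v\in U:D_v-X_v\le iw\}$. By Lemmas~\ref{lem:tilt} and~\ref{lem:X}(iii),
$$\EE|Q_i|=(1+o(1))\tau e^{\theta iw-1}\ge\tau e^{i/3}.$$
Also $\Var|Q_i|\le2\,\EE|Q_i|$ by Lemma~\ref{lem:two}. Summing Chebyshev's inequality over $i$, we find that whp $|Q_i|\ge2(i+1)\tau$ for all these $i$.

Suppose that $20\tau\le T\le4\tau\log L$, and take $i=\lfloor T/\tau\rfloor$. At least $T$ vertices $v\in Q_i$ are never infected, and each satisfies $2Y_v(T)<D_v-X_v\le pT$. We obtain two disjoint sets of size $T$ joined by fewer than $pT^2/2$ edges. By Lemma~\ref{lem:edges}(ii), whp there are no such sets.

Now let $t>4\tau\log L$ and $m+t<(n-1)/2$. Then $t\le2\tau L$ and $\beta(m+t)\ge\tau L^3/n$, by Proposition~\ref{prop:beta}(ii). The probability inside \eqref{eq:closed} is at most $1-\beta(m+t)$, and $\binom nt\le e^{Lt}$. So the expected number of closed sets of these sizes containing $[m]$ is at most
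$$2\tau L\exp(2\tau L^2-\tau L^3/4)=o(1).\qedhere$$
\end{proof}

\begin{cor}\label{cor:upper}
Under the hypotheses of Theorem~\ref{thm:window},
$$\PP(|I|\ge n-ne^{-c_0np})\ge\Phi(z)-o(1).$$
\end{cor}

\begin{proof}
Fix $\gamma>0$. Since $\mu(s)\le m_c$ for $s<n/2$, Lemma~\ref{lem:gauss} shows that on the event $z+\zeta>\gamma$, whp $A_t>0$ for all $t\le T_0$. Then $x_{T_0}\ge21\tau$, and so whp $T\ge20\tau$. Apply Lemmas~\ref{lem:medium} and~\ref{lem:large}, and let $\gamma\to0$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

\begin{lem}\label{lem:lower}
Under the hypotheses of Theorem~\ref{thm:window},
$$\PP(|T-\tau|\le\eta\tau)\ge1-\Phi(z)-o(1).$$
\end{lem}

\begin{proof}
Let $s_c$ attain the maximum defining $m_c$. By Proposition~\ref{prop:beta}(ii) and \eqref{eq:rho}, $|s_c-m-\tau|\le\rho\tau/2$. Suppose that $x_t\ge s_c-m$ for some $t\le T_0$, and take the first such $t$. By \eqref{eq:eps} the overshoot is $\op(\sqrt\tau)$. Since $\mu$ has bounded increments near $s_c$, Lemma~\ref{lem:gauss}(iii) gives
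$$0\le\frac{A_t}{Np\sqrt\tau}=z+\zeta+\op(1).$$
So, for fixed $\gamma>0$, on the event $z+\zeta<-\gamma$ whp there is no such $t$. Then $T_0=T$. As $A_T=0$, parts (i) and (ii) of Lemma~\ref{lem:gauss} show that $T=\tau+\op(\tau)$ on this event. Let $\gamma\to0$.
\end{proof}

The two events in Theorem~\ref{thm:window} are disjoint, so Corollary~\ref{cor:upper} and Lemma~\ref{lem:lower} prove that theorem.

\section{Complete Percolation}\label{sec:complete}

We first show that isolated edges are the only small obstruction that matters.

\begin{lem}\label{lem:small}
Suppose that $np=O(\log n)$ and $\nu=O(1)$, and fix $\gamma>0$. Whp the following holds. If $S\supseteq[m]$ is closed and $p(n-|S|)\le n^{-\gamma}$, then the complement of $S$ is a union of isolated edges.
\end{lem}

\begin{proof}
We may assume that $N=n-m\ge2$. Then $\nu=O(1)$ gives
\begin{equation}\label{eq:Np}
Npe^{-np}=O(\sqrt p).
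\end{equation}
Let $Q$ be the vertex set of a component of $G-S$, and let $j=|Q|$. Each vertex of $Q$ has more neighbours inside $Q$ than outside. Hence $j\ge2$, and if $j=2$ then $Q$ is an isolated edge.

The expected number of $j$-sets spanning at least $2j$ edges is at most $(en/j)^j(ejp/4)^{2j}\le(2np\cdot jp)^j$. So whp there is no such set with $jp\le n^{-\gamma}$, and then at most $4j$ edges leave $Q$. With $y=1/(1+np)$,
$$\PP\big(B(j(n-j),p)\le4j\big)\le y^{-4j}e^{-j(n-j)p(1-y)}\le\big(C(1+np)^4e^{-np}\big)^j .$$
The expected number of trees on $j$ vertices in $U$ is at most $p^{-1}(eNp)^j$. By \eqref{eq:Np}, the expected number of possible sets $Q$ with $j\ge3$ is at most
$$p^{-1}\sum_{j\ge3}\big(C\sqrt p\,(1+np)^4\big)^j=o(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Formula \eqref{eq:mc} is Proposition~\ref{prop:beta}(iii). For the rest, take any sequence $m=m(n)$. We may assume that $\nu\to\nu_\infty\in[0,\infty]$ and, under \eqref{eq:A}, that $(m-m_c)/\sqrt\tau\to z\in[-\infty,\infty]$.

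Let $Z$ be the number of isolated edges of $G$ inside $U$. Percolation requires $Z=0$. If $\nu_\infty>0$, then $p\to0$ and $N\to\infty$, so the factorial moments satisfy $\EE(Z)_k\sim\nu^k$. In particular, if $\nu_\infty=\infty$, then $Z>0$ whp and we are done. Suppose therefore that $\nu_\infty<\infty$. Then $Z$ is asymptotically Poisson with mean $\nu_\infty$.

If $np\le0.4\log n$, then $Np\le n^{-0.09}$ or $N\le1$, by \eqref{eq:Np}. Lemma~\ref{lem:small} then shows that whp percolation is equivalent to $Z=0$. This settles the case $np=O(1)$.

Now assume \eqref{eq:A}, and let $\mathcal A$ be the event $|I|\ge0.8n$. Whp percolation is equivalent to $\mathcal A\cap\{Z=0\}$. We have just seen this for $np\le0.4\log n$. For larger $p$, on $\mathcal A$ whp $n-|I|\le ne^{-c_0np}$ by Lemma~\ref{lem:large}. This is less than $1$ if $np\gg\log n$, and Lemma~\ref{lem:small} applies if $np=O(\log n)$.

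By Theorem~\ref{thm:window} and monotonicity in $m$, $\PP(\mathcal A)\to\Phi(z)$. This suffices if $z=\pm\infty$ or $\nu_\infty=0$. Otherwise, condition on $k$ specified disjoint pairs in $U$ being isolated edges. What remains is the process on $G(n-2k,p)$ with the same $m$. By Proposition~\ref{prop:beta}(iv), the conditional probability of $\mathcal A$ still tends to $\Phi(z)$. Hence $\EE[(Z)_k\mathbf 1_{\mathcal A}]\to\nu_\infty^k\Phi(z)$, and the Bonferroni inequalities give $\PP(\mathcal A,\,Z=0)\to e^{-\nu_\infty}\Phi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We use the exploration of Section~\ref{sec:expl}. For $v\in U$, let $\Delta_v$ be its number of non-neighbours in $U\setminus\{v\}$ minus its number of non-neighbours in $[m]$. Thus $\Delta_v=B(N-1,\bar p)-B(m,\bar p)$. Put $k=n-1-2m$. An unused vertex $v$ with $y$ used non-neighbours is active at time $t$ exactly when
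\begin{equation}\label{eq:act}
\Delta_v-2y\ge k-2t .
\end{equation}
Let $g(j)=\PP(\Delta_v\ge j)$, $Q_t=\{v\in U:\Delta_v\ge k-2t\}$ and $\eta_t=\EE|Q_t|$. By assumption $\eta_0\to\eta$.

If $\eta=0$, then whp nothing is infected. If $k\le0$, then $\eta=\infty$ and Lemma~\ref{lem:large} applies. So assume that $\eta>0$ and $k\ge1$. Then $g(k)\ge c/n$, whence $k=O(\log n)$, and $k=o(\log n)$ if $b=0$. The function $g$ is log-concave \cite{KG} and $g(0)\ge\frac12$, so
\begin{equation}\label{eq:growth}
\eta_t\ge\min(1,\eta_0)(N/2)^{2t/k}\ge ce^{ct}\qquad(0\le t\le k/2).
\end{equation}

\emph{The limit of $\eta_t$ for fixed $t$.} Let $\eta<\infty$. If $b=0$, then $g(k-1)/g(k)\ge(g(0)/g(k))^{1/k}\to\infty$, so $\eta_t\to\infty$ for $t\ge1$. If $b>0$, then $\log\EE e^{y\Delta_v}/\log n\to b(\cosh y-1)$. By the G\"artner--Ellis theorem \cite{DZ}, for $x>0$,
$$-\frac{\log g(x\log n)}{\log n}\to f(x)=\sup_y\big(xy-b(\cosh y-1)\big).$$
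Thus $k/\log n$ tends to $b\sinh\theta$, the point at which $f=1$. There $f'=\theta$. The slopes of convergent convex functions converge wherever the limit is differentiable, so $\eta_t\to\eta e^{2\theta t}$.

\emph{Poisson approximation.} Comparing consecutive probabilities of $B(N-1,\bar p)$ up to $C\log n$ gives
$$g(j-1)\le\frac{C\log n}{n\bar p}\,g(j)+n^{-3}.$$
So $g(j-1)\le\sigma g(j)$ for $j\le k$, where $\sigma=C\log n/(n\bar p)\ge1$ and $\bar p\sigma^2\le n^{-1/5}$.

Fix distinct $v_1,\dots,v_l\in U$, and integers $j_i\le k$. Given the graph on these vertices, the $\Delta_{v_i}$ are independent. A pattern with $h\ge1$ non-edges contributes at most $(\bar p\sigma^2)^h\prod_ig(j_i)$ to $\PP(\Delta_{v_i}\ge j_i\text{ for all }i)$. Given that there is no non-edge, $\Delta_{v_i}\ge j_i$ has probability $(1-O(\bar p\sigma))g(j_i)$. Hence
$$\PP(\Delta_{v_i}\ge j_i\text{ for all }i)\sim\prod_ig(j_i).$$
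By the method of factorial moments, those $|Q_t|$ for which $\lim\eta_t$ is finite converge jointly to $\Pi(\lim\eta_t)$. The others satisfy $|Q_t|/\eta_t\to1$ in probability, by Lemma~\ref{lem:two}.

\emph{The first steps.} Fix $t$ and suppose that $T\ge t$. By \eqref{eq:act}, all used and active vertices lie in $Q_t$. So $T=t$ if $|Q_t|\le t$. Conversely, whp $T>t$ if $|Q_t|>t$. Indeed, if $\eta_t\le(\log n)^2$, then whp $Q_t$ contains no non-edge, by the case $l=2$ above. If $\eta_t>(\log n)^2$, then whp $|Q_t|\ge\frac12(\log n)^2$, while the used vertices have only $O(\log n)$ non-neighbours. Hence, for fixed $K$,
$$\PP(T\ge K)=\PP(|Q_t|>t\text{ for all }t<K)+o(1).$$

\emph{The later steps.} Suppose that $K\le T<k/2$, where $K\ge20$, and let $t=\lfloor T/2\rfloor$. By \eqref{eq:act}, each vertex of $Q_t\setminus I$ has more than $T/2$ used non-neighbours. By Lemma~\ref{lem:edges}(ii), whp this forces $|Q_t|<2T\le4t+2$. For large $K$, Chebyshev's inequality and \eqref{eq:growth} therefore give
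$$\PP(K\le T<k/2)\le Ce^{-cK}+o(1).$$
If $T\ge k/2$, then whp the process percolates, by Lemma~\ref{lem:large}. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{rem}\label{rem:last}
If $\bar p<n^{-7/4}$, then whp the non-edges form a matching. By \eqref{eq:act} and Lemma~\ref{lem:large}, whp the process percolates if and only if either $m\ge(n-1)/2$, or $m=n/2-1$ and $U$ contains a non-edge.
\end{rem}

\section{Inequalities}\label{sec:ineq}

Our first lemma rests on the fact that an edge has only two ends.

\begin{lem}\label{lem:two}
For each $v\in[n]$, let $f_v$ be a function of the edges of $G(n,p)$ at $v$. Then $\Var\sum_vf_v\le2\sum_v\Var f_v$ and $\EE\prod_v|f_v|\le\prod_v(\EE f_v^2)^{1/2}$.
\end{lem}

\begin{proof}
Expand the $f_v$ in the orthogonal basis of products of centred edge indicators. Each non-constant basis element occurs in at most two of them, which gives the first inequality. The second is a case of Finner's generalisation of H\"older's inequality \cite{F}.
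\end{proof}

From now on we assume \eqref{eq:A} and use the notation of Section~\ref{sec:expl}. Suppose that $S$ is an integer shift of a sum of independent Bernoulli variables, with variance $\sigma^2\to\infty$. Then $|\EE e^{iyS}|\le e^{-c\sigma^2y^2}$ for $|y|\le\pi$, and Fourier inversion gives the standard estimates
\begin{equation}\label{eq:llt}
\begin{aligned}
&\PP(S=k)\sim(2\pi\sigma^2)^{-1/2}&&\text{if }k-\EE S=o(\sigma),\\
&|\nabla^j\PP(S=k)|\le C\sigma^{-j-1}&&\text{for all $k$ and }j=0,1.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:tilt}
Let $S=B(s,p)-B(s',p)$, where $s+s'=n+O(1)$, $s'-s=2\gamma\tau L$ and $\frac13\le\gamma\le3$. Let $\theta$ minimise $\kappa(y)=\log\EE e^{yS}$. Then $\theta\sim\gamma/(2w)$ and $\kappa(\theta)\sim-\gamma^2L/2$. Uniformly in $\gamma$ and in integers $|k|\le wL^{1/3}$,
$$\PP(S=k)\sim\theta\,\PP(S\ge k)\sim\frac{e^{\kappa(\theta)-\theta k}}{\sqrt{2\pi V}} .$$
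\end{lem}

\begin{proof}
We have $\kappa'(0)=-2\gamma wL$, and $\kappa''(y)\sim V=4w^2L$ for $y=o(1)$. This gives the first two claims. Under the measure $\widetilde\PP$ with density $e^{\theta S-\kappa(\theta)}$, the variable $S$ is again a difference of independent binomials, with mean $0$ and variance $(1+o(1))V$. Also $\PP(S=k)=e^{\kappa(\theta)-\theta k}\,\widetilde\PP(S=k)$. Apply \eqref{eq:llt} and sum the geometric series, noting that $\theta\to0$ and $|k|+1/\theta=o(\sqrt V)$.
\end{proof}

\begin{prop}\label{prop:beta}
\textup{(i)} If $n/2-s=\gamma\tau L$ with $\frac12\le\gamma\le2$, then, uniformly,
$$\log\frac{\beta(s+1)}{\beta(s)}=\frac{\gamma+o(1)}\tau .$$

\textup{(ii)} We have $n/2-m_c\sim\tau L$. Uniformly for $s=m_c+y\tau$ with $y$ bounded,
$$\beta(s)\sim\frac{2\tau}ne^{y-1},\qquad m_c-\mu(s)=\tau\big(e^{y-1}-y+o(1)\big),$$
and $\mu(s+1)-\mu(s)=O(1)$. The maximum defining $m_c$ is attained only at points $m_c+(1+o(1))\tau$. If $s\ge m_c+(4+o(1))\tau\log L$, then $\beta(s)\ge2\tau L^3/n$.

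\textup{(iii)} Formula \eqref{eq:mc} holds.

\textup{(iv)} For fixed $k$, replacing $n$ by $n-k$ while keeping $p$ changes $m_c$ by $O(1)$.
\end{prop}

\begin{proof}
(i) With $S=B(s,p)-B(n-3-s,p)$ we have
$$\beta(s+1)=\PP(S\ge1)+p\,\PP(S=0),\qquad \beta(s)=\PP(S\ge1)-p\,\PP(S=1).$$
By Lemma~\ref{lem:tilt}, $\beta(s+1)/\beta(s)-1\sim2p\theta\sim\gamma/\tau$.

(ii) The function $\beta$ is increasing, and $\beta(s)=d^{-\gamma^2/2+o(1)}$ in the range of (i), by Lemma~\ref{lem:tilt}. Let $s_0$ be the least $s$ with $\beta(s)\ge2\tau/n=(dL)^{-1/2}$. Then $n/2-s_0\sim\tau L$. For $s=s_0+y\tau$ with $|y|\le5\log L$, part (i) gives
$$\beta(s)=\frac{2\tau}ne^{(1+o(1))y+o(1)},\qquad \mu(s)=s_0+\tau\big(y-e^{(1+o(1))y+o(1)}\big).$$
For $y<-2$ we have $\mu(s)\le s<s_0-2\tau$. For $y>4\log L$ and $s<n/2$ we have $\mu(s)\le n/2-\tau L^3$. Since $y-e^y$ has its unique maximum $-1$ at $y=0$, we get $m_c=s_0-\tau+o(\tau)$, and the claims follow.

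(iii) Apply Lemma~\ref{lem:tilt} with $s=s_0$ and $s'=n-2-s_0$. As $\beta(s_0)\sim(dL)^{-1/2}$, it gives
$$\min\kappa=-\tfrac12L+\tfrac12\log(2\pi)+o(1).$$
Write $s'-s=2\tau x$, so that $x\sim L$, and let $y\sim1/(2w)$. Then $\kappa'(0)=-2wx$, $\kappa''(0)y^2=Vy^2+o(1)$ and $\kappa'''(0)y^3=O(L^2/(np))=o(1)$. On $[0,y]$ we have $\kappa^{(4)}=V(1-6p\bar p+o(1))$. Also $Vy^4\sim L^2/V$ and $p\bar pL^2/V=o(1)$. Hence
$$\kappa(y)=-2wxy+\frac{Vy^2}2+(1+o(1))\frac{L^2}{24V}+o(1).$$
Both $\kappa$ and its quadratic part are minimised at points asymptotic to $1/(2w)$. So
$$\min\kappa=-\frac{x^2}{2L}+(1+o(1))\frac{L^2}{24V}+o(1).$$
Comparing the two expressions, we find that
$$x=L-\tfrac12\log(2\pi)+(1+o(1))\frac{L^2}{24V}+o(1).$$
Since $m_c=n/2-\tau(x+1+o(1))$, this is \eqref{eq:mc}.

(iv) The new function $\beta$ lies between $\beta(s)$ and $\beta(s+k)$, and $(dL)^{-1/2}$ changes by a factor $1+O(1/n)$. By (i), $s_0$ moves by $O(1)$, and $\mu$ changes by $O(1)$ within distance $\tau$ of $s_0$. Both maxima are attained there.
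\end{proof}

In the next three lemmas $m=m_c+O(\sqrt\tau)$.

\begin{lem}\label{lem:smooth}
Uniformly for $0\le x\le22\tau$, if $Z=B(N-2,x/N)$, then
$$N\,\EE\beta(m+Z)=N\beta(m+\lfloor x\rfloor)+o(\sqrt\tau).$$
\end{lem}

\begin{proof}
Put $s=m+\lfloor x\rfloor$ and $j=Z-\lfloor x\rfloor$. For $|j|\le\tau L/3$, Proposition~\ref{prop:beta}(i) gives
$$\left|\frac{\beta(s+j)}{\beta(s)}-1-\frac j\tau\right|\le o(1)\frac{|j|}\tau+C\frac{j^2}{\tau^2}e^{2|j|/\tau}.$$
For larger $|j|$ the same holds after adding $1/\beta(s)\le d$ to the right side, and this case has probability at most $e^{-c\tau L}$. Now $|\EE j|\le1$ and $\EE[j^2e^{2|j|/\tau}]=O(\tau)$. So $\EE\beta(s+j)=\beta(s)(1+o(\tau^{-1/2}))$, and $N\beta(s)=O(\tau)$.
\end{proof}

\begin{lem}\label{lem:X}
\textup{(i)} For $j=0,1,2$ and all $k$,
$$|\nabla^j\bar F(k)|\le C\theta^jL^{-1/2}\,\EE[e^{\theta X}]\,e^{-\theta k}.$$

\textup{(ii)} For $1\le k\le\infty$,
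$$\max_i\PP(X=i\mid X<k)\le C\big(V^{-1/2}+(mp-k)_+/V\big).$$

\textup{(iii)} We have $\PP(X_v\ge D_v)\sim2\tau/(en)$, and for each fixed $\gamma>0$,
$$\EE\big[\omega_ve^{\gamma|D_v-Np|/\sqrt{VL}}\big]=O(\tau/n),\qquad \EE\big[\omega_v\delta_ve^{\gamma|D_v-Np|/\sqrt{VL}}\big]=o(\tau/n).$$
\end{lem}

\begin{proof}
(i) Write $\PP(X=k)=\EE[e^{\theta X}]e^{-\theta k}\,\widetilde\PP(X=k)$. The tilted variance is $(\frac12+o(1))V$, and $V^{-1/2}\sim\theta L^{-1/2}$. So \eqref{eq:llt} gives the cases $j=1,2$, and summation gives $j=0$.

(ii) If $k>mp$, then $F(k)\ge c$ and \eqref{eq:llt} applies. If $k\le mp$, the maximum is at $i=k-1$. Put $y=3((m+1)p-k+\sqrt V)/V$. We may assume that $y<1$. For $\max(0,k-\sqrt V)\le i<k$,
$$1-\frac{\PP(X=i-1)}{\PP(X=i)}=\frac{(m+1)p-i}{(m-i+1)p}\le y .$$
As $y\ge3/\sqrt V$, summing the geometric series gives $F(k)\ge c\,\PP(X=k-1)/y$.

(iii) The probability lies between $\beta(m)$ and $\PP(X\ge B(N-2,p))$. These are asymptotically equal by Lemma~\ref{lem:tilt}, so the first claim follows from Proposition~\ref{prop:beta}(ii). The same lemma gives $\EE\omega_v\sim\sqrt{2\pi}\,\PP(X_v\ge D_v)$.

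Under the measure with density $\omega_v/\EE\omega_v$, the variable $D_v$ is binomial, with variance $(\frac12+o(1))V$ and mean $Np+O(\sqrt{VL})$. So all exponential moments of $|D_v-Np|/\sqrt{VL}$ are bounded. Under this measure, $\log\omega_v$ has variance $O(L)$ and mean
$$\log\EE\omega_v+(1+o(1))\theta^2V/4=-(\tfrac14+o(1))L .$$
Thus $\delta_v\to0$ in probability, and the Cauchy--Schwarz inequality gives the last claim.
\end{proof}

The next lemma concerns a uniform graph with given degrees. It is proved by the switching method. Sharper formulae for edge probabilities, in overlapping ranges, are given by Liebenau and Wormald \cite{LW}.

\begin{lem}\label{lem:switch}
Let $t<T$ be a good time, condition on $\cF_t$, and write $u=u_t$ and $\epsilon=\epsilon_t$. Then $\EE\xi_v\le2\epsilon r_v$ for all $v\in U_{t+1}$. If the $\cF_t$-measurable numbers $c_v$ satisfy \eqref{eq:coef}, then $S=\sum_vc_v(\xi_v-\epsilon r_v)$ satisfies, uniformly,
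$$\EE S=o\big(n\epsilon\cdot np/\sqrt\tau\big),\qquad \EE S^2=o\big(n\epsilon\cdot(np)^2\big).$$
\end{lem}

\begin{proof}
Write $R=R_t$, and put $\sigma_{vv'}=r_v-\alpha_{vv'}=r_{v'}-\alpha_{v'v}$. Then $\sum_{v'}\sigma_{vv'}\le(\max_yr_y)^2$.

Suppose that $uv$ is an edge and $uv'$ is not. Choose one of the $\alpha_{v'v}$ vertices $y\ne v$ adjacent to $v'$ and not to $v$, and replace the edges $uv,v'y$ by $uv',vy$. This preserves all degrees, the number $\sigma_{vv'}$, and all the $\xi$ other than $\xi_v$ and $\xi_{v'}$. The inverse operation has the same form. So, for every function $f$ of these preserved quantities,
\begin{equation}\label{eq:switch}
\EE\big[f\,\alpha_{v'v}\,\xi_v(1-\xi_{v'})\big]=\EE\big[f\,\alpha_{vv'}\,\xi_{v'}(1-\xi_v)\big].
\end{equation}
Splitting $c_v$ into positive and negative parts, we may assume that $c_v\ge0$. Put $\bar S=\epsilon\sum_vc_vr_v$. If $\EE\xi_v\le2\epsilon r_v$ and $\EE\xi_v\xi_y\le(1+\gamma)\epsilon^2r_vr_y$ for all distinct $v,y$, then expanding the square gives
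\begin{equation}\label{eq:square}
\EE S^2\le2\epsilon\sum_vr_vc_v^2+\gamma\bar S^2+2\bar S\,|\EE S| .
\end{equation}
The first term on the right is $o(n\epsilon(np)^2)$ by \eqref{eq:coef}.

\emph{Sparse case.} Let $\Delta=(\log n)^3$. Take $f=1$ or $f=\xi_y$ in \eqref{eq:switch}, and sum over all $v'$ other than $u$, $v$ and (in the second case) $y$. We get
$$(R-5\Delta^2)\,\EE[f\xi_v]\le r_ur_v\,\EE f .$$
Hence $\EE\xi_v\le(1+\gamma)\epsilon r_v$ and $\EE\xi_v\xi_y\le(1+\gamma)\epsilon^2r_vr_y$, with $\gamma=O(\Delta^2/R)$. Since $\sum_v\xi_v=r_u\ge\epsilon\sum_{v\ne u}r_v$, it follows that
$$\sum_v|\EE\xi_v-\epsilon r_v|\le2\gamma r_u=O(\epsilon\Delta^2).$$
Thus $\EE S=O(\epsilon\Delta^4)$. As $\bar S\le2\Delta^2r_u$, the last two terms of \eqref{eq:square} are $O(\epsilon\Delta^7)$. Both bounds are small enough.

\emph{Dense case.} All degrees are $(\frac12+o(1))np$, and they differ by $O(\sqrt{V\log n})$. From \eqref{eq:switch} with $f=1$,
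$$r_{v'}\EE\xi_v-r_v\EE\xi_{v'}=(r_{v'}-r_v)\,\EE\xi_v\xi_{v'}+\EE\big[\sigma_{vv'}\big(\xi_v(1-\xi_{v'})-\xi_{v'}(1-\xi_v)\big)\big].$$
Apply \eqref{eq:switch} again, with $f=\mathbf 1(\alpha_{vv'}\ge V/4)\,\sigma_{vv'}/\alpha_{vv'}$. It shows that the last expectation has absolute value at most
$$\frac{4|r_v-r_{v'}|}V\,\EE\big[\sigma_{vv'}\xi_v(1-\xi_{v'})\big]+n^{-9}.$$
The vertex $u$ has at most $n\bar p$ non-neighbours in $U_t$, so
$$\sum_{v'}\sigma_{vv'}(1-\xi_{v'})\le np\min(np,n\bar p)\le2np\,V .$$
Summing over $v'$, we obtain
$$\big|(R-r_u)\EE\xi_v-r_ur_v\big|\le Cnp\sqrt{V\log n}\;\EE\xi_v+n^{-8}.$$
Therefore $\EE\xi_v=\epsilon r_v(1+O(\sqrt{V\log n}/n))$. The relative error is $o(\tau^{-1/2})$, because $\tau V\le n^{3/2}$. Hence $\EE S=o(\bar S/\sqrt\tau)$, where $\bar S=O(n\epsilon\cdot np)$.

Next take $f=\xi_y\mathbf 1(\alpha_{vv'}\ge V/4)/\alpha_{vv'}$ in \eqref{eq:switch}. This gives $\EE\xi_y\xi_v\le(1+o(1))\EE\xi_y\xi_{v'}+n^{-10}$. Averaging over $v'$, we get
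$$\EE\xi_y\xi_v\le(1+o(1))\frac{r_u}{|U_t|}\,\EE\xi_y+n^{-10}=(1+o(1))\epsilon^2r_vr_y .$$
So \eqref{eq:square} holds with $\gamma=o(1)$. Since $n\epsilon=O(1)$, the proof is complete.
\end{proof}

We finish with bounds on edge counts. Here $e(S)$ is the number of edges inside $S$, and $e(S,S')$ is the number between $S$ and $S'$.

\begin{lem}\label{lem:edges}
\textup{(i)} For fixed $0<\gamma<1$, whp for every $S\subseteq U$ both $e(S)$ and $e(S,U\setminus S)$ are within $\gamma np(|S|+\tau)$ of their means.

\textup{(ii)} Whp $e(S,S')>pt^2/2$ for all disjoint $S,S'$ of equal size $t\ge20\tau$. If $\bar p\le n^{-1/2}$, then, whether or not \eqref{eq:A} holds, whp $e(S,S')>t^2/2$ for all disjoint $S,S'$ of equal size $t\ge20$.
\end{lem}

\begin{proof}
(i) There are at most $(en/\tau)^{j+\tau}\le e^{L(j+\tau)}$ sets of size $j$. By Chernoff's inequality, each fails with probability at most $4e^{-\gamma^2np(j+\tau)/3}$, and $L=o(np)$.

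(ii) If $\bar p\le n^{-1/2}$, the expected number of pairs with at least $t^2/2$ non-edges between them is at most $n^{2t}(2\sqrt{\bar p})^{t^2}\le n^{2t-t^2/5}$. The sum over $t\ge20$ is $o(1)$, which proves both claims in this case. If $\bar p>n^{-1/2}$, then $w\gg L$. The expected number of failing pairs of size $t\ge20\tau$ is then at most $e^{2Lt-pt^2/8}\le e^{-wt}$, and the sum over $t$ is $o(1)$.
\end{proof}

\end{document}
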